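# Approaching the Heisenberg Limit of Spin Squeezing under White Dephasing via Continuous Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous dynamical decoupling can shield spin squeezing from slow noise, but it cannot remove white dephasing about the twisting axis. Here we determine, up to absolute constants, the best squeezing that any collective control can produce in its presence. For $N$ spins and a ratio $\kappa$ of dephasing rate to twisting strength, the optimal Wineland parameter is of order $\nu^2/N$, where $\nu=1+\kappa\ln(N/\nu^2)$. At fixed $\kappa$ this is $(\ln N)^2/N$, compared with $N^{-2/5}$ for uncontrolled twisting. A field decaying as the inverse square of time attains the optimum and can be combined with continuous decoupling of slow collective noise. An entropy inequality shows that no field does better. Heisenberg scaling is therefore possible if and only if $\kappa=O(1/\ln N)$.

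---

Dynamical decoupling (DD) protects a quantum system by driving it faster than its environment can respond [1]. The same drive can also do useful work. Chaudhry and Gong [2] found continuous DD fields that cancel slow collective noise and turn one-axis twisting (OAT) into an interaction whose squeezing, according to their numerical results, scales as $1/N$. This protection ends when the noise has no memory, and such noise often comes with the interaction itself. If twisting is mediated by a driven cavity, for example, the escaping photons cause white dephasing about the twisting axis, at a rate proportional to the twisting strength [3]. That noise follows the interaction into every rotating frame.

How much squeezing can be protected when part of the noise cannot be decoupled? We answer this question for every spin number and dephasing rate. There are two ingredients: (i) smooth fields that remove the slow noise and lose only a logarithmic factor to the white noise, and (ii) a proof that this loss cannot be avoided. Both treat the full spin dynamics, without a Gaussian approximation.

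Consider $N\ge2$ spins with collective angular momentum $\vec J$ and $J=N/2$, prepared in the coherent state $|J,J\rangle$ along $z$. We measure squeezing by [4]
$$\xi_R^2=\frac{N\min(\Delta J_{\vec n})^2}{|\langle\vec J\rangle|^2},$$
where $\vec n$ is perpendicular to the mean spin. The uncertainty relation gives $\xi_R^2\ge1/N$. Without noise, OAT reaches $N^{-2/3}$, while two-axis twisting [5] and suitably driven OAT [2,6,7] reach $1/N$. White dephasing changes this picture. OAT then reaches only $N^{-2/5}$ [3], and two-axis twisting loses its advantage [8].

We start from the master equation ($\hbar=1$)
$$\dot\rho=-i[\chi J_x^2+H_c(t),\rho]-\frac{\Gamma}{2}[J_x,[J_x,\rho]],\qquad \kappa=\frac{\Gamma}{\chi},\tag{1}$$
with an arbitrary control $H_c(t)=\vec b(t)\cdot\vec J$. The drive of Ref. [2] gives no scalable squeezing here. As a linearized estimate, its cycle-averaged dynamics is $d\langle J_x^2\rangle/dt\simeq-\chi J\langle J_x^2\rangle+\Gamma J^2/4$, which levels off at $\xi_R^2\simeq\kappa/2$.

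Let $\nu$ be the unique solution in $[1,\sqrt N]$ of
$$\nu=1+\kappa\ln(N/\nu^2).\tag{2}$$
Our main result is the following. *There are absolute constants $c,C>0$ such that, for all $N\ge2$ and $\kappa\ge0$, the infimum $\xi_{\rm opt}^2$ of $\xi_R^2$ over all fields and all durations satisfies*
$$c\,\frac{\nu^2}{N}\le\xi_{\rm opt}^2\le C\,\frac{\nu^2}{N}.\tag{3}$$
*The upper bound is attained with smooth fields, even if the spins are also coupled to a bounded quantum bath or to classical colored noise through $H_{\rm SB}=B_xJ_x+B_yJ_y+B_zJ_z$.* Below, $C$ denotes absolute constants whose values may change from line to line.

The fields have two parts. The part that squeezes is the ramp
$$H_r(t)=-\frac{J_z}{2N\chi t^2},\qquad t_i\le t\le t_f,\tag{4}$$
with endpoints specified later. The part that decouples generates
$$U_c(t)=e^{-4\pi i tJ_x/t_c}\,e^{-i\theta(t)J_y}.\tag{5}$$
Here $\theta$ is smooth, obeys $\theta(t+t_c/2)=\theta(t)+\pi$, and is a multiple of $\pi$ except during a fraction $\delta$ of each half-cycle. We apply $H_c=i\dot U_cU_c^\dagger+U_cH_rU_c^\dagger$, which is smooth and linear in $\vec J$. This is a continuous cycle of the kind used in Refs. [2,9], arranged to keep the twisting axis almost always along $\pm x$.

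Indeed, $U_c^\dagger J_xU_c=J_x\cos\theta+J_z\sin\theta$. Outside the flips of $\theta$, both the twisting and the dephasing in Eq. (1) are thus unchanged in the frame of $U_c$. Each $U_c^\dagger J_kU_c$ consists of terms that change sign after half a cycle, and of $J_y$ times a sinusoid of period $t_c/2$. Hence $U_c^\dagger H_{\rm SB}U_c$ has zero mean.

To bound the error, let $H_B$ be the bath Hamiltonian, $T=t_f-t_i$, and $\Lambda=(\chi+\Gamma)N^2+\|H_B\|+N\max_k\|B_k\|$. Apply Duhamel's formula and integrate the zero-mean term by parts. In the frame of $U_c$, the spin state then differs in trace norm from the solution of Eq. (1) with $H_c=H_r$ by at most
$$C\,[\,t_c\Lambda(1+\Lambda T)+\delta\Lambda(T+t_c)\,].$$
Choosing $t_c$ and $\delta$ to make this smaller than $N^{-2}$ changes first moments by $O(1/N)$ and second moments by $O(1)$. Such changes do not affect the upper bound derived below. For classical noise with continuous paths, the error vanishes path by path as $t_c,\delta\to0$, and dominated convergence gives the same conclusion. It remains to study the ramp alone.

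Set $\chi=1$ and $\omega=1/(4t)$, so that $\dot\omega=-4\omega^2$. Up to a multiple of the identity, the Hamiltonian is
$$H=J_x^2+4\omega^2(1-J_z/J)\ge0.$$
Let $K\ge2$ be an absolute constant, to be fixed later. If $J<K\nu^2$, the initial state already has $\xi_R^2=1\le2K\nu^2/N$. Otherwise, define
$$\omega_j=4^{\,j-L}J/\nu,\qquad j=0,\dots,L,$$
with the integer $L\ge0$ chosen so that $K\nu\le\omega_0<4K\nu$. The ramp runs from $\omega=\omega_L$ down to $\omega=\omega_0$. Equation (2) gives $\kappa\le\nu$ and $\kappa L\le\nu$, and throughout the ramp $1\le\nu\le\omega\le J$.

Introduce
$$X=\frac{J_x}{\sqrt\omega},\quad P=\frac{\sqrt\omega J_y}{J},\quad Z=\frac{J_z}{J},\quad M=\omega(1-Z),\quad\epsilon=\frac{\omega}{J}.$$
Then $H=\omega(X^2+4M)$, and the spin algebra becomes
$$[X,P]=iZ,\qquad[X,M]=iP,\qquad[M,P]=i\epsilon^2X,$$
$$P^2=2M-M^2/\omega-\epsilon^2X^2+\epsilon.\tag{6}$$
Expectation values obey $d\langle O\rangle/dt=\omega\langle\mathcal LO\rangle$, where
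$$\mathcal LO=\mathcal DO-\tfrac\kappa2[X,[X,O]],\qquad\mathcal DO=\omega^{-1}(\partial_tO+i[H,O]).$$
The commutators give
$$\mathcal DX=2X+4P,\quad\mathcal DP=-2P-\{X,Z\}-4\epsilon^2X,\quad\mathcal DM=-4M-\{X,P\}.$$

The inverse-square ramp has an approximate invariant of Lewis–Riesenfeld type [10],
$$A=X^2+\{X,P\}+4M+3.$$
Using Eq. (6), one finds the exact relations
$$\mathcal DA=\omega^{-1}\big(\{X,\{X,M\}\}-8M^2\big)-16\epsilon^2X^2+8\epsilon,\tag{7}$$
$$[X,A]=i\{X,Z\}+4iP,\qquad[X,[X,A]]=\omega^{-1}\{X,P\}-4Z.\tag{8}$$
Since $P^2\le2M+1$ and $\{X,P\}\ge-\frac34X^2-\frac43P^2$, we also have
$$A\ge1+\frac{H}{4\omega},\qquad X^2\le4A,\qquad P^2\le2A.\tag{9}$$
Equation (8) shows that dephasing adds about $2\kappa$ to $A$ per unit of $\int\omega\,dt$. This integral is only logarithmic in $N$, which is the origin of Eq. (2). The work lies in controlling the curvature terms in Eq. (7).

For this we need a bound on products of operators. Give weight 1 to $X$ and $P$, weight 2 to $M$, and weight 0 to the bounded operators $J_k/J$. A polynomial of weight $w$ will mean a sum of boundedly many words of weight at most $w$, with coefficients bounded uniformly in $N$ and $\omega$. We claim that every Hermitian polynomial $W$ of weight $2k$ satisfies
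$$W\le CA^k.\tag{10}$$
Only $k\le6$ will be needed.

To prove this, note that the commutator of $X$, $P$ or $M$ with any letter has weight at least one less than their product. This follows from the relations above and from $1\le\omega\le J$. These three letters can therefore be moved within a word at the cost of terms of lower weight. Let $|\psi|_w$ be the maximum of $\|W\psi\|$ over words in $X,P,M$ of weight at most $w$. Moving the bounded letters to the left shows that $\|W\psi\|\le C|\psi|_w$ for any polynomial of weight $w$. We now show that
$$|\psi|_w\le C\|A^{w/2}\psi\|.\tag{11}$$

For $w\le1$ this is Eq. (9). For $Y,Y'\in\{X,P\}$, use $2YAY=\{Y^2,A\}-[Y,[Y,A]]$, whose last term has weight 2. This gives
$$\|Y'Y\psi\|^2\le C\langle\psi|YAY|\psi\rangle\le C|\psi|_2\|A\psi\|.$$
Together with $4M=A-X^2-\{X,P\}-3$, it yields Eq. (11) for $w=2$.

Next, a word of weight $w+2$ can be reordered as $W_2W'$, with factors of weights 2 and $w$. Since $[A,W']$ has weight $w+1$,
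$$\|W_2W'\psi\|\le C\|AW'\psi\|\le C|A\psi|_w+C|\psi|_{w+1}.$$
Induction proves Eq. (11). A Hermitian $W$ of weight $2k$ thus has $W^2\le C^2A^{2k}$, and operator monotonicity of the square root gives Eq. (10).

We apply this bound to $F=A+\nu$. By Eqs. (7), (8), (10) and the Leibniz rule,
$$\mathcal DA^l\le C(A^{l+1}/\omega+\epsilon A^l),\qquad-[X,[X,A^l]]\le C(A^{l-1}+A^l/\omega).$$
Writing $M/\omega=1-Z$ in Eq. (7) gives, in addition, $\mathcal DA^l\le CA^l$. Expand $F^k$ in powers of $A$ and use $\kappa\le\nu\le F$ and $\kappa\le\omega$. For $k=4,5$ we obtain
$$\mathcal LF^k\le CF^k,\qquad\mathcal LF^k\le C\big[F^{k+1}/\omega+(\epsilon+\kappa/\nu)F^k\big].\tag{12}$$

Let $F_j$ be $F$ at $\omega=\omega_j$, and let $\Phi_j$ be the channel from $\omega_j$ to $\omega_{j-1}$. During this step $\int\omega\,dt=\frac14\ln4$. By the first inequality in Eq. (12), $\langle F^4\rangle$ and $\langle F^5\rangle$ grow by at most a constant factor within the step. Integrating the second inequality then gives
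$$\Phi_j^\dagger(F_{j-1}^4)\le(1+C\eta_j)F_j^4+CF_j^5/\omega_j,\qquad\eta_j=\frac{\omega_j}{J}+\frac\kappa\nu,\tag{13}$$
where $\sum_{j=1}^L\eta_j\le7/3$.

The fifth moment in Eq. (13) matters only at high energy, where a cruder estimate suffices. Let $O_j\ge0$ be the final Hamiltonian, evolved back to $\omega=\omega_j$ in the Heisenberg picture. Because $\partial_tH\le0$, we have $d\langle H\rangle/dt\le2\kappa\omega^2=-\kappa\dot\omega/2$ in every state. Together with Eq. (9), this implies
$$O_j\le4\omega_jF_j.\tag{14}$$
We prove by induction that
$$O_j\le c_j\,\omega_0\nu^{-3}F_j^4\tag{15}$$
with bounded $c_j$. Equation (14) gives $c_0=4$.

For the inductive step, let $\Pi$ project onto $F_j\le2^j\omega_0=2^{-j}\omega_j$, and put $\Pi'=1-\Pi$. Positivity of $O_j$ implies
$$O_j\le(1+2^{-j})\,\Pi O_j\Pi+(1+2^j)\,\Pi'O_j\Pi'.$$
In the first block we use $O_j=\Phi_j^\dagger(O_{j-1})$ and Eq. (13), with $F_j/\omega_j\le2^{-j}$. In the second block, Eq. (14) and $\omega_0\ge\nu$ give $\Pi'O_j\Pi'\le4\cdot2^{-j}\omega_0\nu^{-3}F_j^4\Pi'$. We may therefore take
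$$c_j=\max\{8,\ (1+2^{-j})(1+C\eta_j+C2^{-j})\,c_{j-1}\}.$$
Both $\eta_j$ and $2^{-j}$ have bounded sums, so $c_L$ is bounded independently of $N$, $\kappa$ and $K$.

At the start of the ramp, $X=\sqrt{\nu/J}\,J_x$, $P=J_y/\sqrt{J\nu}$ and $M=(J-J_z)/\nu$. On states with $J-J_z\le4$, the operators $J_x$ and $J_y$ have size $O(\sqrt J)$. The initial state thus has $\langle F_L^4\rangle\le C\nu^4$. By Eq. (15), the final state has $\langle H\rangle\le C_0\omega_0\nu$ for an absolute constant $C_0$.

Now fix $K=\max(2,C_0)$. Then $\langle H\rangle\le\omega_0^2$, and hence
$$\langle J_x^2\rangle\le\omega_0^2\le16K^2\nu^2,\qquad\langle J_z\rangle\ge3J/4.$$
Symmetry under $e^{i\pi J_z}$ keeps the mean spin along $z$. This proves the upper bound in Eq. (3). The ramp has peak amplitude $2N\chi/\nu^2$ and lasts less than $1/(4K\chi\nu)$.

Having found fields that reach $\nu^2/N$, we turn to the question of whether other fields can do better. We may assume $\kappa>0$, since otherwise the lower bound is just $\xi_R^2\ge1/N$. A general control can produce strongly non-Gaussian states, so we need an inequality valid for every density matrix.

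Let $U=e^{-i\alpha\vec n\cdot\vec J}$. Define a measure $d\mu$ on rotations by taking the axis $\vec n$ uniformly distributed and giving the angle the density
$$\mu(\alpha)=\frac1\pi\Big[2+(\pi-\alpha)\cot\frac\alpha2\Big]\le\frac2\alpha,\qquad0<\alpha\le\pi.$$
With $G=\sqrt\rho$, consider
$$\Psi(\rho)=\int_{\alpha\le N^{-1/2}}d\mu\,\big[1-{\rm Tr}(GUGU^\dagger)\big],\qquad V(\rho)=({\rm Tr}\,G)^2.\tag{16}$$
The integrand lies between 0 and 1. The functional $\Psi$ measures structure finer than a coherent state, on a logarithmic scale. Related functionals are used to bound mixing in classical fluids [11]. The quantity $V$ is the exponential of the Rényi-$\frac12$ entropy.

Both quantities are invariant under rotations, and so are unaffected by the control term in Eq. (1). Moreover, $\Psi$ is convex, because $\rho\mapsto{\rm Tr}(\rho^{1/2}U\rho^{1/2}U^\dagger)$ is concave [12]. We will show that every solution of Eq. (1) obeys
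$$\frac{d\Psi}{dt}\le\frac{2\pi}{\kappa}\frac{dV}{dt}.\tag{17}$$
In words, fine structure cannot be created without producing entropy.

The measure was chosen so that, in the eigenbasis of any spin component,
$$\int_{\alpha\le\pi}d\mu\,|U_{a'a}|^2=\frac1{|a'-a|}\qquad(a'\ne a).\tag{18}$$
To verify this, consider the map $O\mapsto\int d\mu\,(O-UOU^\dagger)$. By Schur's lemma it acts on multipoles of rank $k$ as the number $e_k/(2k+1)$, where
$$e_k=\int_0^\pi\mu(\alpha)\Big[2k+1-\frac{\sin(k+\frac12)\alpha}{\sin(\alpha/2)}\Big]d\alpha.$$
Direct integration gives $e_0=0$, $e_1=6$ and, for $k\ge1$,
$$e_{k+1}-2e_k+e_{k-1}=\frac4\pi\int_0^\pi\Big[2\sin\frac\alpha2+(\pi-\alpha)\cos\frac\alpha2\Big]\sin\big(k+\tfrac12\big)\alpha\;d\alpha=\frac2k+\frac2{k+1}.$$
The eigenvalues are therefore $2h_k$, with $h_k=\sum_{l=1}^k1/l$. The diagonal multipoles are the orthogonal polynomials on the grid $a=-J,\dots,J$.

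Compare this with the symmetric map
$$f(a)\mapsto\sum_{a'\ne a}\frac{f(a)-f(a')}{|a-a'|}.$$
The sum $\sum_{a'}{\rm sgn}(a-a')\,a'^{\,l}$ is a polynomial in $a$ with leading term $2a^{l+1}/(l+1)$. The map therefore sends $a^k$ to $2h_ka^k$ plus lower powers, so it has the same eigenvectors and eigenvalues. Equating off-diagonal entries gives Eq. (18), a discrete counterpart of Tuck's identity for Legendre polynomials [13].

To prove Eq. (17), first suppose that $\rho$ is invertible. Dephasing is a mixture of rotations, so by convexity it cannot increase $\Psi$. Under twisting, $\dot G_{ab}=-i\chi(a^2-b^2)G_{ab}$ in the eigenbasis of $J_x$. Averaging over the axis $\vec n$ leaves only products $U_{a+d,a}U^*_{b+d,b}$ with a common shift $d$. With $Q=[J_x,G]$, the contribution of twisting is thus
$$\dot\Psi\big|_{\rm twist}=-2i\chi\sum_{d\ne0}d\int_{\alpha\le N^{-1/2}}d\mu\sum_{a\ne b}\frac{U_{a+d,a}U^*_{b+d,b}}{a-b}\,Q^*_{a+d,b+d}\,Q_{ab}.\tag{19}$$

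Insert the singular value decomposition of $Q$ into both factors. It suffices to treat $|f'\rangle\langle g'|$ in the conjugated factor and $|f\rangle\langle g|$ in the other, all four vectors being normalized. The innermost sum is then $\sum_{a\ne b}x_ay_b^*/(a-b)$, where
$$x_a=U_{a+d,a}f'^*_{a+d}f_a,\qquad y_b=U_{b+d,b}\,g'^*_{b+d}\,g_b.$$
Hilbert's inequality [14] bounds its modulus by $\pi\|x\|\|y\|$. By Eq. (18),
$$\sum_{d\ne0}|d|\int d\mu\,\|x\|^2\le\sum_{d,a}|f'_{a+d}|^2|f_a|^2=1,$$
and likewise for $y$. The Cauchy–Schwarz inequality and summation over singular values give
$$\dot\Psi\le2\pi|\chi|\,\|Q\|_1^2,\tag{20}$$
where $\|\cdot\|_1$ is the trace norm.

The same commutator governs the growth of $V$. Let $\gamma_i$ be the eigenvalues of $G$. In its eigenbasis, Eq. (1) yields
$$\frac{d}{dt}{\rm Tr}\,G=\frac12{\rm Tr}(G^{-1}\dot\rho)=\frac\Gamma4\sum_{ij}|Q_{ij}|^2\Big(\frac1{\gamma_i}+\frac1{\gamma_j}\Big)=\frac\Gamma2\|G^{-1/2}Q\|_2^2.$$
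Hölder's inequality then gives
$$\|Q\|_1^2\le{\rm Tr}\,G\;\|G^{-1/2}Q\|_2^2=\dot V/\Gamma.$$
Combined with Eq. (20), this proves Eq. (17).

For the initial coherent state, the integrand of $\Psi$ is at most $\alpha^2N/4$, so $\Psi\le1/4$. Integrating Eq. (17), we find
$$\Psi\le\frac14+\frac{2\pi}{\kappa}V\tag{21}$$
at all times. The assumption of invertibility is removed by mixing $\rho$ with a vanishing fraction of the maximally mixed state, which is stationary under Eq. (1).

We finally show that a squeezed state has large $\Psi$ and small $V$. Fix any direction $\vec n$, let $p_m$ be the distribution of $J_{\vec n}$, and set $v^2=\max\{1,\langle J_{\vec n}^2\rangle\}$. Averaging $\rho$ over rotations about $\vec n$ cannot increase $\Psi$. It cannot decrease $V$ either, since ${\rm Tr}\sqrt\rho$ is concave. By the Cauchy–Schwarz inequality,
$$V\le\Big(\sum_m\sqrt{p_m}\Big)^2\le2\sum_m\frac1{1+m^2/v^2}\le2(1+\pi v)\le9v.\tag{22}$$
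The angles omitted from $\Psi$ have total measure at most $\ln(\pi^2N)$. Equation (18) therefore gives
$$\Psi\ge\frac12\sum_{m\ne m'}\frac{(\sqrt{p_m}-\sqrt{p_{m'}})^2}{|m-m'|}-\ln(\pi^2N).\tag{23}$$

The first term on the right is at least $2\ln(N/8v)-9.1$. This is trivial for $N<8v$. For $N\ge8v$, keep only the pairs with $|m-m'|\ge v$. By Eq. (22), their cross terms subtract at most 9. For each $|m|\le N/4$, the sum of $1/|m-m'|$ over the retained $m'$ is at least $2\ln(N/8v)$. The other values of $m$ have total probability at most $16v^2/N^2$, and discarding them costs less than $0.1$.

Equations (21)–(23) now combine to give
$$\ln\frac N{v^2}\le16+\frac{18\pi v}{\kappa}\tag{24}$$
for every control, time and direction. If $v<e^{-8}\nu$, then Eqs. (2) and (24) imply $\nu-1<18\pi v<\nu/2$. This forces $\nu<2$, which contradicts $1\le v<e^{-8}\nu$. Hence $v\ge e^{-8}\nu$. Taking $\vec n$ to be the squeezed direction, we obtain
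$$\xi_R^2\ge\frac{\max\{1,4\langle J_{\vec n}^2\rangle\}}{N}\ge e^{-16}\,\frac{\nu^2}{N},$$
which completes the proof of Eq. (3).

The lower bound also allows instantaneous pulses, and a twisting strength that varies or changes sign, provided $\Gamma(t)\ge\kappa|\chi(t)|$. It survives any additional classical collective noise, because each noise realization acts as another control field.

Equation (3) fixes the scaling in every regime. At constant $\kappa>0$, we have $\nu\sim\kappa\ln N$ and $\xi_{\rm opt}^2$ is of order $(\kappa\ln N)^2/N$. Heisenberg scaling holds exactly when $\kappa=O(1/\ln N)$, which includes the decoupled setting of Ref. [2] at $\kappa=0$. Squeezing improves without bound exactly when $\kappa=o(\sqrt N)$.

It is useful to compare this result with other approaches. Adiabatic passage to squeezed ground states was proposed by Sørensen and Mølmer [15], and invariant-based shortcuts are known for closed systems [10]. What is new in our use of a ramp is the bound on its heating, including the curvature of the Bloch sphere. Optimal control of noisy squeezing has been studied numerically [16], but we know of no earlier scaling law that covers all controls.

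Quantum erasers improve cavity squeezing by reducing $\Gamma$ itself [17]. Twisting echoes can reach Heisenberg-scaling sensitivity under collective dephasing by using a further interaction before readout [18]. They do not conflict with Eq. (3), which concerns the squeezing of the prepared state. The recent bounds of Riberi, Paz-Silva and Viola [19] address a different stage, namely dephasing while the signal is accumulated.

To conclude, we have determined the optimal spin squeezing under white dephasing about the twisting axis, and have given continuous fields that attain it while decoupling slow collective noise. Several limitations remain. The constants in Eq. (3) are not optimized and are far apart. Our sufficient DD drive strength grows polynomially with $N$, and the ramp is much slower than two-axis twisting. Single-spin scattering and white noise about the other axes, both excluded here, would therefore have to be weak. The lower bound does not cover measurement feedback or cooling by a quantum bath. Since it rests on entropy production, removing entropy in one of these ways is a natural route to eliminating the remaining logarithm.

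**References**

[1] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[2] A. Z. Chaudhry and J. Gong, Phys. Rev. A **86**, 012311 (2012).

[3] M. H. Schleier-Smith, I. D. Leroux, and V. Vuletić, Phys. Rev. A **81**, 021804(R) (2010).

[4] D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A **50**, 67 (1994).

[5] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[6] Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. **107**, 013601 (2011).

[7] C. Shen and L.-M. Duan, arXiv:1304.3532; S. C. Carrasco *et al.*, arXiv:2201.01744.

[8] J. Borregaard *et al.*, New J. Phys. **19**, 093021 (2017).

[9] L. Viola and E. Knill, Phys. Rev. Lett. **90**, 037901 (2003).

[10] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969); B. Juliá-Díaz *et al.*, Phys. Rev. A **86**, 063623 (2012).

[11] G. Crippa and C. De Lellis, J. Reine Angew. Math. **616**, 15 (2008); F. Léger, arXiv:1604.00907.

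[12] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963); E. H. Lieb, Adv. Math. **11**, 267 (1973).

[13] E. O. Tuck, J. Fluid Mech. **18**, 619 (1964). The eigenvalues $h_k$ also define the integrable spin chain of H. M. Babujian, Phys. Lett. A **90**, 479 (1982).

[14] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Chap. VIII.

[15] A. S. Sørensen and K. Mølmer, Phys. Rev. Lett. **86**, 4431 (2001).

[16] T. Pichler *et al.*, arXiv:1304.7195; A. Li, L.-N. Wu, and L. You, arXiv:2603.29737.

[17] C. M. Trail, P. S. Jessen, and I. H. Deutsch, Phys. Rev. Lett. **105**, 193602 (2010); I. D. Leroux *et al.*, Phys. Rev. A **85**, 013803 (2012).

[18] E. Davis, G. Bentsen, and M. Schleier-Smith, arXiv:1508.04110; M. Schulte *et al.*, arXiv:1911.11801.

[19] F. Riberi, G. Paz-Silva, and L. Viola, arXiv:2603.23804.
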